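\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\metric}{\mathcal{M}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\po}{\hat o}
\newcommand{\harm}{\texttt{Harmonic}}

\title{Strategic Facility Location via Predictions:\\ A Short Analysis of the Harmonic Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gravin, and Im~\cite{CGI} showed how to use a prediction $\po$ of the optimal facility location when strategic agents live in a general metric space. Their \harm\ mechanism gives each report $r$ the weight $1/(d(r,\po)+\Delta)$ and samples a report according to these weights. Let $\Delta$ be $c$ times the agents' average distance to $\po$. Their main result bounds the Price of Anarchy by $\gamma(1+2c)$ when $\po$ is a $\gamma$-approximate solution (consistency). For an arbitrary $\po$ (robustness), the bound is $O(1+1/c^3)$ in general and $O(1+1/c^2)$ in strictly convex spaces.

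We give a short, self-contained proof of all three guarantees. The key step compares two independent runs of the mechanism to bound the probability that the selected report is a lie. This replaces both robustness proofs and yields the stronger bound $2+3/c$ in \emph{every} metric space. No bound below $2+1/c$ holds for this mechanism, even on the line.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In strategic facility location, a planner asks $n$ agents where they are and then opens a facility, aiming at a small total distance to the agents. Each agent wants the facility nearby, may lie to get it there, and cannot be paid to tell the truth~\cite{PT}. In a general metric space the standard solution is Random Dictatorship, which follows a uniformly random report and is a $2$-approximation~\cite{AFPT}.

A planner with a guess $\po$ of the best location can hope for more. In the model of Agrawal et al.~\cite{ABGOT}, the outcome should be nearly optimal if the guess is good (consistency), and within a constant factor of optimal whatever the guess (robustness). Chen, Gravin, and Im~\cite{CGI} achieved both goals in general metric spaces with the \harm\ mechanism, which tilts Random Dictatorship towards reports near $\po$. Agents can gain by lying to this mechanism, so its guarantees concern pure Nash equilibria. Most of the analysis in~\cite{CGI} is devoted to robustness. We show that robustness comes down to one question:
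\begin{quote}
\centering\emph{At an equilibrium, how often does the mechanism select a false report?}
\end{quote}

\subsection{Challenges}

Two difficulties account for the length of the original proof.

\smallskip\noindent\textbf{Intermediate reports.}
An equilibrium report can be the agent's location, the prediction, or a point between them. The proof in~\cite{CGI} treats these three groups separately. The last group is troublesome, because a point on a shortest path may be farther from another agent than both endpoints are. It is handled once by strict convexity, and a second time, for general metrics, by a four-case distance estimate.

\smallskip\noindent\textbf{Counting the liars.}
The proof in~\cite{CGI} bounds the \emph{number} of misreporting agents and multiplies it by the largest possible selection probability. The count needs a further estimate on individual selection probabilities and, in general metrics, a threshold argument. Factors of $1/c$ accumulate along the way.

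\subsection{Our Contributions}

We bound the \emph{probability} of selecting a liar directly. An agent lies only if her own expected cost is high, and this forces her to be far, on average, from the true location of the selected agent. But the true locations of two independently selected agents are close on average, as both are close to the optimum. So liars are rarely selected. Moreover, selecting a false report adds at most the social cost of $\po$, wherever on the shortest path that report lies. Thus intermediate reports need no separate estimate.

\smallskip\noindent\textbf{Results.}
Write $\SC(z)$ for the total distance from the agents to $z$, and $\opt$ for its minimum. Let the mechanism's parameter be $\Delta=\frac cn\SC(\po)$ with $c>0$. We prove that in every metric space, and at every pure Nash equilibrium, the facility $f$ satisfies
\[
\E[\SC(f)]\le(1+2c)\,\SC(\po)
\qquad\text{and}\qquad
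\E[\SC(f)]\le\Big(2+\frac3c\Big)\opt
\]
(Theorems~\ref{thm:consistency} and~\ref{thm:robustness}). The first inequality is the consistency theorem of~\cite[Section~4.1]{CGI}. The second implies both robustness theorems of~\cite[Sections~4.2.1 and~4.2.2]{CGI}, namely $O(1+1/c^2)$ in strictly convex spaces and $O(1+1/c^3)$ in general, since $1/c\le 1+1/c^k$ for $k\ge1$. The proofs use only the triangle inequality and the inequality between the harmonic and arithmetic means.

We also show that the robustness is at least $2+1/c$ (Theorem~\ref{thm:lower}). Its order is therefore $\Theta(1+1/c)$, which answers the tightness question of~\cite{CGI} for robustness.

\subsection{Other Related Work}

The only earlier analysis of \harm\ that we know is the one in~\cite{CGI}, and we owe several things to it. The equilibrium conditions in Claim~\ref{cl:equilibrium} are theirs; we rederive them from just two deviations. Our consistency proof is a condensed form of theirs, our use of the harmonic mean corresponds to their Cauchy--Schwarz estimate, and our lower bound uses an instance that they discuss for $\Delta=0$. The new ingredient is Lemma~\ref{lem:lie}, together with the accounting built on it. Observation~\ref{obs:deviation} is the usual linearization of a ratio from fractional programming~\cite{Dinkelbach}, and routing distances through the optimum is the usual analysis of Random Dictatorship~\cite{AFPT}. The paper~\cite{CGI} also has separate results on the existence of equilibria and on robustness for few agents when $\Delta=0$. We neither use nor revisit those.

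Consistency and robustness come from the study of online algorithms with predictions~\cite{LV}, and were brought to mechanism design in~\cite{ABGOT,XL}. For truthful facility location with predictions in Euclidean spaces, see~\cite{ABGOT,BGS,GJ,Barak}. Gruszecki and Anshelevich~\cite{GA} bound the Price of Anarchy of a different non-truthful mechanism in general metrics, without predictions, when only some of the agents can lie.

\subsection{Roadmap}

Section~\ref{sec:prelim} gives the model, and Section~\ref{sec:strategies} derives the equilibrium conditions. Section~\ref{sec:poa} proves consistency, robustness, and the lower bound. Section~\ref{sec:conclusions} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

Agents $i\in[n]$ have private locations $\ell_i$ in a metric space $(\metric,d)$. We do not assume that $\metric$ contains shortest paths. The social cost of a point $z$ is $\SC(z)=\sum_i d(\ell_i,z)$. We let $o$ be an optimal point\footnote{If the minimum is not attained, apply our argument to an arbitrary point $o$ and take the infimum.} and write $\opt=\SC(o)$.

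\paragraph{Harmonic Mechanism.}
A prediction $\po\in\metric$ and a number $\Delta>0$ are fixed before the agents act. (Remark~\ref{rem:zero} covers $\Delta=0$.) Given reports $r_1,\dots,r_n\in\metric$, the mechanism $\harm(\Delta)$ draws an agent $J$ with
\[
\Pr[J=j]\;=\;p_j\;=\;\frac{1/(d(r_j,\po)+\Delta)}{\sum_k 1/(d(r_k,\po)+\Delta)}
\]
and opens the facility at $f=r_J$. The cost of agent $i$ is $C_i=\E[d(\ell_i,f)]$, so $\E[\SC(f)]=\sum_i C_i$. The reports form a \emph{pure Nash equilibrium} (PNE) if no agent can lower her cost by changing only her own report. Agent $i$ \emph{lies} if $r_i\ne\ell_i$. We abbreviate
\[
t_i=d(\ell_i,\po),\qquad x_i=d(\ell_i,r_i),\qquad y_i=d(r_i,\po),\qquad d_{ij}=d(\ell_i,\ell_j).
\]

\paragraph{Consistency and Robustness.}
The Price of Anarchy is the worst ratio $\E[\SC(f)]/\opt$ at a PNE. A prediction is \emph{$\gamma$-accurate} if $\SC(\po)\le\gamma\cdot\opt$. A consistency guarantee bounds the Price of Anarchy for $\gamma$-accurate predictions, and a robustness guarantee bounds it for all predictions. As in~\cite{CGI}, both are stated in terms of a number $c$ such that
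\[
n\Delta=c\cdot\SC(\po).
\]

\section{Strategies and Equilibria}
\label{sec:strategies}

An agent's cost is a weighted average in which she controls one term. This gives a simple test for deviations.

\begin{observation}
\label{obs:deviation}
Fix the reports, and let $C_i$ be the resulting cost of agent $i$. She has no profitable deviation if and only if $z=r_i$ maximizes
\[
\varphi_i(z)=\frac{C_i-d(\ell_i,z)}{d(z,\po)+\Delta}.
\]
\end{observation}
\begin{proof}
Up to a positive factor, $\varphi_i(z)+\sum_{j\ne i}\varphi_i(r_j)$ equals $C_i$ minus her cost when she reports $z$. This sum vanishes at $z=r_i$, so it is positive exactly when $\varphi_i(z)>\varphi_i(r_i)$.
\end{proof}

We need to test only $z=\ell_i$ and $z=\po$.

\begin{claim}
\label{cl:equilibrium}
At a PNE, the following hold for each agent $i$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item if $r_i\ne\ell_i$, then $C_i\ge t_i+\Delta$;
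\item if $r_i\ne\po$, then $C_i\le t_i+\Delta$;
\item $x_i+y_i=t_i$.
\end{enumerate}
\end{claim}
\begin{proof}
We omit the index $i$. Observation~\ref{obs:deviation} gives
\[
\frac{C-x}{y+\Delta}\ge\frac{C}{t+\Delta}
\qquad\text{and}\qquad
\frac{C-x}{y+\Delta}\ge\frac{C-t}{\Delta}.
\]
Clearing denominators and then using $t\le x+y$, we obtain
\[
(t+\Delta)\,x\le C\,(t-y)\le Cx
\qquad\text{and}\qquad
(C-t)\,y\le\Delta\,(t-x)\le\Delta y.
\]
The first chain gives (a) and the second gives (b). Part (c) is immediate if $x=0$ or $y=0$. Otherwise $C-t=\Delta$ by (a) and (b), so the second chain holds with equality and $t-x=y$.
\end{proof}

\section{Price of Anarchy}
\label{sec:poa}

Fix a PNE, and let $H=n\big/\sum_j\frac1{y_j+\Delta}$ be the harmonic mean of the numbers $y_j+\Delta$. Then
\begin{equation}
\label{eq:H}
p_j=\frac{H}{n\,(y_j+\Delta)},
\qquad\text{and hence}\qquad
\E[y_J]+\Delta=\sum_j p_j\,(y_j+\Delta)=H.
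\end{equation}

\subsection{Consistency}

\begin{theorem}
\label{thm:consistency}
At every PNE of $\harm(\Delta)$, we have $\E[\SC(f)]\le(1+2c)\,\SC(\po)$. In particular, the Price of Anarchy is at most $\gamma(1+2c)$ when $\po$ is $\gamma$-accurate.
\end{theorem}
\begin{proof}
If $r_i\ne\po$, then $C_i\le t_i+\Delta$ by Claim~\ref{cl:equilibrium}(b). If $r_i=\po$, then the triangle inequality and~\eqref{eq:H} give $C_i\le t_i+\E[y_J]\le t_i+H=t_i+n\Delta p_i$. So $C_i\le t_i+\Delta+n\Delta p_i$ for every $i$. Summing over $i$ yields $\E[\SC(f)]\le\SC(\po)+2n\Delta=(1+2c)\,\SC(\po)$.
\end{proof}

\begin{remark}
\label{rem:zero}
When $\Delta=0$, a report at $\po$ has infinite weight and forces $f=\po$. Each agent can thus secure the cost $t_i$, and $\E[\SC(f)]\le\SC(\po)$ at every PNE. This extends Theorem~\ref{thm:consistency} to $c=0$. It also settles the degenerate case $\SC(\po)=0$ of both guarantees.
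\end{remark}

\subsection{Robustness}

By~\eqref{eq:H}, every $p_j$ is at most $H/(n\Delta)$. Therefore the \emph{true} location of the selected agent satisfies
\begin{equation}
\label{eq:near}
\E[d(\ell_J,o)]\le\frac{H}{n\Delta}\cdot\opt.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:lie}
At every PNE, $\displaystyle\Pr[J\text{ lies}]\le\frac{2\,\opt}{n\Delta}$.
\end{lemma}
\begin{proof}
If agent $i$ lies, then Claim~\ref{cl:equilibrium}(a), the triangle inequality, and Claim~\ref{cl:equilibrium}(c) give
\[
t_i+\Delta\le C_i\le\E[d_{iJ}+x_J]=\E[d_{iJ}+t_J-y_J].
\]
By~\eqref{eq:H}, this says that $H\le\E[d_{iJ}+t_J-t_i]$. The right-hand side is nonnegative for \emph{every} agent $i$, since $t_i\le d_{ij}+t_j$. Now replace $i$ by an independent copy $I$ of $J$ and take expectations. The terms $t_J$ and $t_I$ cancel, and we get
\[
H\cdot\Pr[I\text{ lies}]\;\le\;\E[d_{IJ}+t_J-t_I]\;=\;\E[d_{IJ}]\;\le\;2\,\E[d(\ell_J,o)].
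\]
Apply~\eqref{eq:near} and divide by $H$.
\end{proof}

\begin{theorem}
\label{thm:robustness}
In every metric space, for every prediction, and at every PNE of $\harm(\Delta)$, we have $\E[\SC(f)]\le(2+3/c)\,\opt$.
\end{theorem}
\begin{proof}
One can go from $\ell_i$ to $r_j$ through $\ell_j$ or through $\po$. Adding the two routes and using Claim~\ref{cl:equilibrium}(c),
\[
2\,d(\ell_i,r_j)\le(d_{ij}+x_j)+(t_i+y_j)=d_{ij}+t_i+t_j\le 2\,(d_{ij}+t_i).
\]
Summing over $i$ shows that $\SC(r_j)\le\SC(\ell_j)+\SC(\po)$, and the last term is not needed if $j$ is truthful. Also $\SC(\ell_j)\le\opt+n\,d(\ell_j,o)$ by the triangle inequality. Hence, by~\eqref{eq:near} and Lemma~\ref{lem:lie},
\[
\E[\SC(f)]\;\le\;\opt+n\,\E[d(\ell_J,o)]+\Pr[J\text{ lies}]\cdot\SC(\po)\;\le\;\Big(1+\frac H\Delta+\frac2c\Big)\opt.
\]
Finally, the harmonic mean is at most the arithmetic mean, and $y_j\le t_j$ by Claim~\ref{cl:equilibrium}(c). So $H\le\Delta+\frac1n\SC(\po)=(1+1/c)\,\Delta$.
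\end{proof}

\subsection{Tightness}

The proof of the guarantees is complete. We add that the dependence on $c$ in Theorem~\ref{thm:robustness} is the right one.

\begin{theorem}
\label{thm:lower}
For each $c>0$, there are instances on the real line with a PNE at which $\E[\SC(f)]/\opt\to2+1/c$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $n\ge2$, $\po=\ell_1=0$, and $\ell_2=\dots=\ell_n=1$. Then $\opt=1$ and $\Delta=c\,(n-1)/n$. We check with Observation~\ref{obs:deviation} that truthful reporting is a PNE. For the first agent, $\varphi_1(z)\le C_1/\Delta=\varphi_1(0)$. For $i\ge2$ we have $C_i\le1$, so
\[
C_i-|1-z|\;\le\;C_i\cdot\frac{1+\Delta-|1-z|}{1+\Delta}\;\le\;C_i\cdot\frac{|z|+\Delta}{1+\Delta},
\]
that is, $\varphi_i(z)\le\varphi_i(1)$. At this PNE, $p_1=\frac{1+\Delta}{1+n\Delta}$. Thus $\E[\SC(f)]=1+(n-2)\,p_1$, which tends to $1+\frac{1+c}{c}=2+\frac1c$.
\end{proof}

\section{Conclusions}
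\label{sec:conclusions}

\harm\ is robust because a lie is selected with probability at most $2\,\opt/(n\Delta)$ and then adds at most $\SC(\po)$ to the social cost. With $c=\varepsilon/2$, the mechanism is $(1+\varepsilon)$-consistent for an optimal prediction and $(2+6/\varepsilon)$-robust in every metric space. Its exact worst-case robustness lies between $2+1/c$ and $2+3/c$, and we leave it undetermined. It would also be interesting to know whether similar bounds hold for mixed or correlated equilibria.

\end{document}
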